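\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Val}{\mathit{Val}}

\begin{document}

\title{Short proofs for stochastic and risk-averse\\ covering and facility location}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Byrka and Srinivasan showed that multi-stage stochastic covering problems can be approximated essentially as well as their deterministic versions. For $2$-stage stochastic facility location they obtained a ratio of $2.2975$, and an expected ratio of $2.4957$ in every scenario. We give short, self-contained proofs of all three results. For facility location, one algorithm replaces their three. It keeps a list of the possible outcomes of the rounding, and adds each new facility to those outcomes in which it is farthest from the facilities already open. No clustering or duality is needed. Together with independent sampling, this rule gives an expected ratio of $1.853$ in every scenario, for any number of stages.
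\end{abstract}

\section{Introduction}
\label{sec:intro}

In stochastic optimization with recourse, a solution is bought in $k$ stages while a random input is gradually disclosed. The possible histories form a tree, and a path from the root to a leaf is called a \emph{scenario}. Prices may change along the path, purchases cannot be undone, and the purchases together must be feasible for the scenario that occurs. In set cover, for instance, we buy sets in each stage but learn only in the last stage which elements need covering. The basic goal is to minimize the expected cost. A risk-averse user also wants a bound for each scenario separately.

The distribution may be given as an explicit tree or as a black box that produces samples. In the first case the natural LP relaxation has polynomial size. In the second case, for fixed $k$, the sampling algorithms of Shmoys and Swamy \cite{ShS,SwS} supply a fractional solution stage by stage. It is $(1+\epsilon)$-optimal with high probability, and the time is polynomial in the input size, $1/\epsilon$, and the largest factor by which prices rise. Like Byrka and Srinivasan \cite{BS}, we start from such a fractional solution, so the task is to round it. All our roundings are \emph{online}: they look only at the fractional values of the stages seen so far. They therefore apply in both cases.

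We treat covering problems in Section~\ref{sec:cover}. Theorem~2.1 of \cite{BS}, which first appeared in \cite{Sr}, removed the factor $k$ from the ratios of \cite{SwS}. Its proof for general covering integer programs uses randomized rounding \cite{RT} and is written out only for set cover. For vertex cover it uses a sequential procedure with three cases, analyzed through conditional probabilities; see \cite{NSW} for an extension to multi-cover. We prove the first part by one Poisson calculation, which includes set cover, and the second by a random threshold. Both devices are standard, and the saving here is modest. In particular, random thresholds are folklore in online rounding, and appear as the baseline for edge cover in \cite{BSh}.

The main simplification concerns facility location, in Section~\ref{sec:fl}. The ratio $2.2975$ of \cite{BS} comes from mixing two algorithms. One splits the clients at a random threshold and invokes the $(1.11,1.78)$ bifactor theorem of \cite{MYZ}. The other splits and clusters facilities, and is analyzed with a dual solution. A third algorithm, based on filtering, gives the per-scenario ratio $2.4957$ \cite[Theorem~3.6]{BS}, which Wu, Du and Xu \cite{WDX} lowered to $2.3613$. We derive both results of \cite{BS}, with the ratio $1.853$, from one short lemma about a greedily built lottery. The number of stages plays no role in the proof.

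The constant $1.853$ is familiar. Charikar and Guha \cite{CG} obtained it for deterministic facility location by adding greedy augmentation to the primal-dual algorithm of Jain and Vazirani \cite{JV}. Mahdian \cite{Mah} adapted that primal-dual algorithm to two stages. Ye and Zhang \cite{YZ} obtained $1.86$ by this route for a multi-period problem, and their ratio has also been quoted for the $2$-stage problem with explicit scenarios.\footnote{The results of \cite{Mah,WDX,YZ} are reported from memory. No proof below depends on them.} We therefore claim no priority for the ratio in that setting. That route needs the list of scenarios, dual ascent, a pruning phase and the analysis of greedy augmentation, and as it stands it bounds only the average over scenarios.

Our sampling step is also known. Its calculation follows Chudak and Shmoys \cite{CS}, and Hajiaghayi, Mahdian and Mirrokni \cite{HMM} use sampling from the fractional solution in place of greedy augmentation. The recent iterative roundings of \cite{BGH,HMM} achieve better constants for deterministic problems, but they use the whole fractional solution at once and need potential-function analyses. Online rounding for facility location was introduced by Lattanzi, Panigrahi and Svensson \cite{LPS}, with applications to learning-augmented algorithms. To our knowledge, the lottery of Section~\ref{sec:lottery} and its analysis are new.

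\section{Covering in many stages}
\label{sec:cover}

\noindent\textbf{Model:}
We use the model of \cite{BS}. Fixing a scenario fixes a covering integer program (CIP)
\[
\min\{\,c^Ty \;:\; My\ge b,\ y \text{ a vector of non-negative integers}\,\}
\]
with $n$ rows and $c\ge0$, together with a feasible fractional solution $x^*$. The variables are indexed by pairs $(j,\ell)$, where $j$ is an item and $\ell$ is a stage. In stage $\ell$ we see the values $x^*_{j,\ell}$ and must fix the integers $y_{j,\ell}$. Probabilities refer to the coins of the rounding, on which $x^*$ does not depend.

We assume the usual normalization: the entries of $M$ lie in $[0,1]$, vacuous rows are deleted, and $B=\min_i b_i\ge1$.\footnote{In \cite{BS} the minimum is written over the rows with $b_i\ge 1$. All non-vacuous rows must be understood to be of this kind. Otherwise one could halve the rows of any set-cover instance and add a dummy row to make $B$ arbitrarily large.} As in \cite{BS}, the algorithm knows $n$ and $B$.

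\begin{theorem}
\label{thm:cover}
For any number of stages, there are polynomial-time online roundings with $\E[c^Ty]\le\lambda\, c^Tx^*$ in every scenario, as follows.
\begin{enumerate}
\item[(i)] For general CIPs and any $\delta\in(0,1)$, we have $\lambda=\bigl(1+\sqrt{\ln(n/\delta)/B}\,\bigr)^2$, and $y$ is feasible with probability at least $1-\delta$.
\item[(ii)] For set cover with every element in at most $\Delta$ sets, we have $\lambda=\Delta$, and $y$ is always feasible.
\end{enumerate}
\end{theorem}

This contains Theorem~2.1 of \cite{BS}. Taking $\delta=1/n$ in (i) gives
\[
\lambda=1+O\bigl(\max\{(\ln n)/B,\sqrt{(\ln n)/B}\}\bigr).
\]
Taking $B=1$ and $\delta=1/\ln n$ gives $(1+o(1))\ln n$ for set cover. Conditioning on feasibility multiplies the bound on the expected cost by at most $1/(1-\delta)$. Averaging (ii) over the scenarios of a $(1+\epsilon/\Delta)$-optimal fractional solution gives the ratio $\Delta+\epsilon$, which is $2+\epsilon$ for vertex cover.

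\subsection{Poisson rounding for general CIPs}

Put $u=\sqrt{\ln(n/\delta)/B}$, so that $\lambda=(1+u)^2$. For each index $v=(j,\ell)$, let $y_v$ be an independent Poisson variable with mean $\lambda x^*_v$. Then $\E[c^Ty]=\lambda\,c^Tx^*$. For $a\in[0,1]$ we have $1-e^{-ua}\ge ua/(1+ua)\ge ua/(1+u)$. Hence, for each row $i$,
\begin{equation}
\label{eq:mgf}
\E\bigl[e^{-u(My)_i}\bigr]
=\exp\Bigl(-\lambda\sum_v x^*_v\bigl(1-e^{-uM_{iv}}\bigr)\Bigr)
\le e^{-u(1+u)b_i}.
\end{equation}
By Markov's inequality, $\Pr[(My)_i<b_i]\le e^{-u^2b_i}\le\delta/n$. A union bound over the rows proves (i). \qed

\smallskip
To avoid sampling Poisson variables, one may instead round $\lambda x^*_v$ up or down, preserving its mean. This turns the equality in (\ref{eq:mgf}) into ``$\le$'', which is all we used.

\subsection{Thresholds for vertex cover and small-degree set cover}

Give each set $j$ an independent uniform threshold $U_j\in(0,1]$. Buy $j$ in the first stage $\ell$, if any, in which $\Delta(x^*_{j,1}+\dots+x^*_{j,\ell})\ge U_j$. This happens in stage $\ell$ only if $U_j$ falls in a fixed interval of length $\Delta x^*_{j,\ell}$, so $\E[y_{j,\ell}]\le\Delta x^*_{j,\ell}$. Each element to be covered lies in at most $\Delta$ sets, whose fractional values sum to at least $1$. One of these sets has $\Delta\sum_\ell x^*_{j,\ell}\ge1\ge U_j$, and so it is bought. This proves (ii). \qed

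\smallskip
\noindent\textbf{Tail bounds:}
The cost in (ii) is a sum of independent terms, one for each set, and each term is at most the largest price. The ordinary Chernoff bound therefore applies to it.

\section{Facility location}
\label{sec:fl}

After fixing notation, we give in Section~\ref{sec:lottery} an online rounding that loses nothing in the opening cost and a factor of $3$ in the connection cost. Section~\ref{sec:sample} balances the two factors. Section~\ref{sec:strict} recovers the deterministic guarantees discussed at the end of \cite{BS}.

\subsection{Setting}

Facilities and clients lie in a metric space with a known distance $d$. We write $d(v,S)=\min_{i\in S}d(v,i)$, with $d(v,\emptyset)=\infty$. Facilities can be opened in every stage, at that stage's prices. In the end each client of the scenario pays its distance to the nearest open facility. The LP relaxation has an opening variable for each facility at each node of the tree. In each scenario it assigns every client fractionally, using each facility to at most the extent that it is opened along the path.

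Fix a scenario $A$, and write $j\in A$ for its clients. Regard the copies of a facility offered in different stages as distinct facilities at the same location. Number all of them $1,\dots,m$ in order of stage, and let $f_i\ge 0$ be their prices. Reduce each client's total assignment to exactly $1$, cap the opening values at $1$, and divide each assignment among the copies in proportion to their opening values. None of this raises the cost, and now
\begin{equation}
\label{eq:lp}
\sum_i x_{ij}=1,\qquad 0\le x_{ij}\le y_i\le1\qquad(j\in A,\ 1\le i\le m).
\end{equation}
Put
\[
C_j=\sum_i x_{ij}\,d(i,j),\qquad \Val_A=\sum_i f_iy_i+\sum_{j\in A}C_j .
\]
The LP objective is the average of $\Val_A$ over the scenarios. Our algorithm sees $y_1,y_2,\dots$ one at a time and decides at once whether to open each facility. The values $x_{ij}$ are used only in the analysis.

\subsection{A greedy lottery}
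\label{sec:lottery}

\paragraph{Algorithm.}
Call each $u\in[0,1)$ a \emph{ticket}. Every ticket holds a set of facilities, initially $S_0(u)=\emptyset$. When facility $i$ arrives, give it to the $y_i$ fraction of the tickets that are farthest from it. That is, choose $E_i\subseteq[0,1)$ of measure $y_i$ such that
\begin{equation}
\label{eq:rule}
d\bigl(i,S_{i-1}(u)\bigr)\ \ge\ d\bigl(i,S_{i-1}(u')\bigr)
\qquad\text{for all } u\in E_i,\ u'\notin E_i,
\end{equation}
and let $S_i(u)=\{h\le i: u\in E_h\}$. Write $S(u)=S_m(u)$. One uniform ticket $U$ is drawn at the outset, and facility $i$ is opened if $U\in E_i$. The sets $E_i$ do not depend on $U$, so $i$ is opened with probability exactly $y_i$.

This takes polynomial time. Before step $i$, the tickets are partitioned into at most $i$ half-open intervals, on each of which $S_{i-1}$ is constant. Sort these intervals by decreasing distance from $i$, breaking ties arbitrarily. Take them in this order until their total length is $y_i$, cutting at most one of them in two. All endpoints are integer combinations of $1,y_1,\dots,y_i$, so their bit length stays polynomial.

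\paragraph{Analysis.}
Fix a client $j$, and define
\[
R=\max_u d\bigl(j,S(u)\bigr)\in[0,\infty],\qquad N=\{\,i: 3\,d(i,j)<R\,\}.
\]
Thus $R$ is the client's distance under its worst ticket. The point of the rule is that no ticket receives two facilities from $N$.

\begin{lemma}
\label{lem:disjoint}
For any $y\in[0,1]^m$, the sets $E_i$ with $i\in N$ are pairwise disjoint, and $\sum_{i\in N}y_i<1$.
\end{lemma}

\begin{proof}
Let $u^*$ be a ticket attaining $R$. It holds no facility of $N$. Take $h<i$ in $N$ and $u\in E_i$. Since $u^*\notin E_i$, rule (\ref{eq:rule}) and the triangle inequality give
\[
d\bigl(i,S_{i-1}(u)\bigr)\ \ge\ d\bigl(i,S_{i-1}(u^*)\bigr)\ \ge\ R-d(i,j)\ >\ d(i,j)+d(j,h)\ \ge\ d(i,h).
\]
Hence $h\notin S_{i-1}(u)$, that is, $u\notin E_h$. These disjoint sets all miss the interval of the final partition that contains $u^*$, so their total measure is less than $1$.
\end{proof}

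\begin{lemma}
\label{lem:three}
Under (\ref{eq:lp}), $R$ is finite and $\E[d(j,S(U))]\le 3C_j$.
\end{lemma}

\begin{proof}
If $R$ were infinite, $N$ would contain every facility, and Lemma~\ref{lem:disjoint} would contradict $\sum_iy_i\ge1$. The client pays at most $d(i,j)$ on each of the disjoint sets $E_i$, $i\in N$, and at most $R$ elsewhere. Using $y_i\ge x_{ij}$, and $R\le3\,d(i,j)$ for $i\notin N$, we get
\[
\E[d(j,S(U))]\ \le\ R-\sum_{i\in N}x_{ij}\bigl(R-d(i,j)\bigr)
\ =\ \sum_{i\in N}x_{ij}\,d(i,j)+\sum_{i\notin N}x_{ij}R\ \le\ 3C_j. \qedhere
\]
\end{proof}

\subsection{Expected cost and per-scenario bounds}
\label{sec:sample}

\paragraph{Algorithm.}
Let $t=0.853$. Run the lottery. In addition, open each arriving facility $i$ independently with probability $ty_i$, and call this extra set $T$.

\begin{theorem}
\label{thm:fl}
For any number of stages, this online algorithm always serves every client, and its expected cost in each scenario $A$ is at most $1.853\,\Val_A$.
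\end{theorem}

\begin{proof}
Every client is served, by Lemma~\ref{lem:three}. Facility $i$ is opened with probability at most $(1+t)y_i$.

Fix a client $j$. Imagine drawing a Poisson number, with mean $t$, of independent samples from the distribution $(x_{ij})_i$. The facilities are then drawn independent Poisson numbers of times, with means $tx_{ij}$. So each $i$ appears independently with probability $1-e^{-tx_{ij}}\le ty_i$. We may therefore couple the samples with $T$, independently of $U$, so that all of them lie in $T$.

With probability $1-e^{-t}$ there is a first sample, and its expected distance from $j$ is $C_j$. Otherwise let $j$ use $S(U)$. By Lemma~\ref{lem:three}, the expected connection cost of $j$ is at most
\[
(1-e^{-t})\,C_j+e^{-t}\cdot3C_j=(1+2e^{-t})\,C_j .
\]
Finally, $1+2e^{-t}<1+t=1.853$.
\end{proof}

For $k=2$, Theorem~\ref{thm:fl} implies the per-scenario bound $2.4957$ of \cite{BS}. Averaging over the scenarios bounds the expected total cost by $1.853$ times the LP objective, which implies their ratio $2.2975$. In the black-box model the only further loss is the factor $1+\epsilon$ from solving the LP.

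\subsection{Strict bounds}
\label{sec:strict}

Byrka and Srinivasan add two remarks about guarantees that hold with certainty. Both follow by running the lottery on the values $y'_i=\min\{1,\gamma y_i\}$ for some $\gamma>1$. Lemma~\ref{lem:disjoint} then gives $\sum_{i\in N}y'_i<1$. So no value in $N$ was capped, and
\begin{equation}
\label{eq:scaled}
\sum_{i\in N}x_{ij}\le\sum_{i\in N}y_i<1/\gamma .
\end{equation}

Their first remark is that the algorithm with ratio $2.4957$ always connects each client $j$ within distance $15.11\,C_j$. In our case (\ref{eq:scaled}) gives $C_j\ge(1-1/\gamma)R/3$, so $\gamma=5/4$ yields $R\le15\,C_j$. Lemma~\ref{lem:three} still applies, because $x_{ij}\le y'_i$. With $T$ sampled as before, the expected cost in scenario $A$ is at most $(\gamma+t)\Val_A=2.103\,\Val_A$.

Their second remark is a deterministic ratio of $5$ in every scenario, for two stages. For $k$ stages, take $\gamma=k+3$. In each stage run a fresh lottery on that stage's facilities alone, and open the set held by its cheapest ticket. The total opening cost is at most $\gamma\sum_if_iy_i$. Let $D$ be the final distance of client $j$. It is at most the value $R$ of each of the $k$ lotteries. By (\ref{eq:scaled}), the facilities with $3\,d(i,j)<D$ therefore carry less than $k/\gamma$ of the assignment of $j$. So $D$ is finite and $C_j\ge(1-k/\gamma)D/3=D/(k+3)$. The cost in every scenario $A$ is thus at most $(k+3)\Val_A$, which is $5\,\Val_A$ for $k=2$.

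\end{document}
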